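\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\title{A Direct Proof of the Combinatorial Formula\\ for Jack Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Jack polynomials $J_\mu(x;\alpha)$ are a one-parameter deformation of
the Schur functions. They have non-symmetric companions
$F_\lambda(x;\alpha)$, $\lambda\in\NN^n$, which go back to Opdam
\cite{O}. Both families are usually introduced implicitly,
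\begin{itemize}
\item[a)] by triangularity and orthogonality, or
\item[b)] as joint eigenfunctions, in the case of $F_\lambda$ of the
Cherednik operators $\xi_1,\dots,\xi_n$.
\end{itemize}
The main theorem of Knop and Sahi \cite[Theorem 5.1]{KS} makes them
explicit. For every composition $\lambda$, with decreasing rearrangement
$\lambda^+$, it states that
\[
F_\lambda=\sum_{T\ 0\text{-admissible}}d^0_T(\alpha)\,x^T,
\qquad
J_{\lambda^+}=\sum_{T\ \text{admissible}}d_T(\alpha)\,x^T .
\]
Here $T$ is a labeling of the diagram of $\lambda$, and $d_T^0$, $d_T$ are
products of hook lengths (see section~\ref{weights}). This settled a
conjecture of Macdonald and Stanley (\cite{M}, \cite{S}). To state it, write
$u_\nu:=\prod_{j\ge1}(\#\{k\mid\nu_k=j\})!$.

\begin{theorem}[Knop--Sahi]\label{positive}
The coefficient of $x^\nu$ in $J_\mu(x;\alpha)$ lies in $u_\nu\NN[\alpha]$.
\end{theorem}

In this note we prove both formulas, for all $\lambda$ and $n$, by
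applying $\xi_i$ to the tableau sum and reading off the result.

The original proof is an induction on the shape. It constructs two kinds
of intertwining operators and matches each with an operation on tableaux.
It then reaches $J_{\lambda^+}$ through stability in $n$ and a comparison
of squarefree coefficients. Later proofs treat the more general Macdonald
polynomials. Haglund, Haiman and Loehr \cite{HHL2} check the same kind of
recursion, and Guo and Ram \cite{GR} iterate a box-by-box recursion derived
from the intertwiners. The symmetric formula also follows from
\cite{HHL1}, which uses LLT polynomials and plethystic triangularity; Cho
and Oh \cite{CO} recently reproved the formula of \cite{HHL1} with the
Carlsson--Mellit algebra. Closest to our strategy is the work of Borodin and
Wheeler \cite{BW}, who also verify the eigenvalue equations. They do so for
a vertex model on a cylinder, using the Yang--Baxter equation and a cyclic
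relation among $n!$ partition functions, and then translate lattice paths
into tableaux.

The proof below is confined to Jack polynomials, but it needs no recursion,
no intertwiners, no Hecke algebra relations and no change in the number of
variables. It rests on two observations.
\begin{itemize}
\item[1)] A divided difference acts on a tableau by interchanging two labels
from some box onwards, and this alters a single factor of the weight. As a
result, $\xi_i$ multiplies each term of the tableau sum by an explicit
scalar (Lemma~\ref{exchange}).
\item[2)] The hook lengths define a flow on the diagram which loses exactly
$\alpha$ at each box. Therefore the scalar is the same for all tableaux
(Lemma~\ref{flow}).
\end{itemize}
Beyond the definitions, we quote only Opdam's theorem that a) and b) give
the same polynomials. This is also the starting point of \cite{KS}.

Several ingredients are borrowed. The zeroth column, the passage to
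$J_{\lambda^+}$ by symmetrization, and the deduction of
Theorem~\ref{positive} come from \cite{KS}. Our numbering of the boxes is
the cylindrical coordinate of \cite{GR}, a form of the reading order of
\cite{HHL2}. Haglund and Wilson \cite{HW} view the symmetric sum as a
weighted count of graph colorings, as we do. Exchanging tails is a classical
device, familiar from the Lindstr\"om--Gessel--Viennot lemma, and
bookkeeping related to 2) occurs in the cyclic relations of
\cite[\S4.1]{HHL2} and \cite{BW}. What we have not found in the literature
is Lemma~\ref{exchange} and the proof built on it.

Sections \ref{jack} and \ref{cherednik} recall the definitions. In
section~\ref{weights} we write the weight of a tableau as a product over
pairs of boxes, and section~\ref{formula} contains the proof.

\section{The Jack polynomials}\label{jack}

We keep the conventions of \cite{KS}. Let $\alpha$ be an indeterminate. The
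symmetric group $W=S_n$ acts on $\Lambda:=\NN^n$ and on
$\mathcal P_\alpha:=\QQ(\alpha)[x_1,\dots,x_n]$. When $1/\alpha$ is
specialized to a positive integer, the constant term of
\[
f_1(x)f_2(x^{-1})\prod_{i\ne k}(1-x_i/x_k)^{1/\alpha}
\]
gives a $W$-invariant scalar product $\langle f_1,f_2\rangle$. Two elements
of $\mathcal P_\alpha$ are \emph{orthogonal} if their product vanishes for
almost all of these specializations.

Partitions of the same size are ordered by dominance. For compositions,
$\nu<\lambda$ means that $\nu^+<\lambda^+$, or that $\nu^+=\lambda^+$ and
$w_\nu>w_\lambda$ in the Bruhat order, where $w_\lambda$ is the shortest
permutation taking $\lambda^+$ to $\lambda$. Then $E_\lambda$ is the unique
polynomial in $x^\lambda+\operatorname{span}\{x^\nu\mid\nu<\lambda\}$
orthogonal to all $x^\nu$ with $\nu<\lambda$ (\cite[2.6]{O}). Similarly, let
$m_\mu$ be the monomial symmetric polynomial of a partition $\mu$. Then
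$P_\mu$ is the unique polynomial in
$m_\mu+\operatorname{span}\{m_\nu\mid\nu<\mu\}$ orthogonal to all $m_\nu$
with $\nu<\mu$, where now $\nu$ runs through partitions (\cite[VI.10]{M}).
The following link between the two is standard.

\begin{lemma}\label{symmetrize}
The polynomial $f=\sum_{w\in W}wE_\lambda$ is a scalar multiple of
$P_{\lambda^+}$.
\end{lemma}

\begin{proof}
Put $\mu=\lambda^+$. Then $f\in c\,m_\mu+\operatorname{span}\{m_\nu\mid
\nu<\mu\}$ for some scalar $c$. For a partition $\nu<\mu$ we have
$\langle f,m_\nu\rangle=n!\langle E_\lambda,m_\nu\rangle=0$. So
$P_\mu+(f-cP_\mu)$ has the properties characterizing $P_\mu$, and
$f=cP_\mu$.
\end{proof}

We regard $\lambda$ as the set of boxes $(i,j)$ with $1\le i\le n$ and
$1\le j\le\lambda_i$. The row index $i$ increases downwards. The leg length
and the two hook lengths of $s=(i,j)\in\lambda$ are
\begin{align*}
l_\lambda(s)&:=\#\{k<i\mid j-1\le\lambda_k<\lambda_i\}
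              +\#\{k>i\mid j\le\lambda_k\le\lambda_i\},\\
c_\lambda(s)&:=\alpha(\lambda_i-j)+l_\lambda(s)+1,\\
d_\lambda(s)&:=\alpha(\lambda_i-j+1)+l_\lambda(s)+1.
\end{align*}
For a composition $\lambda$ and a partition $\mu$, the normalized
polynomials are
\[
F_\lambda:=\prod_{s\in\lambda}d_\lambda(s)\cdot E_\lambda,
\qquad
J_\mu:=\prod_{s\in\mu}c_\mu(s)\cdot P_\mu .
\]

\section{The Cherednik operators}\label{cherednik}

For $i\ne k$ let $s_{ik}$ interchange $x_i$ and $x_k$, and let
$N_{ik}:=(x_i-x_k)^{-1}(1-s_{ik})$. The operators of Cherednik \cite{C} are
\[
\xi_i:=\alpha x_i\frac{\partial}{\partial x_i}+\sum_{k\ne i}A_{ik},
\qquad
A_{ik}:=\begin{cases}
x_kN_{ik}&\text{if }k>i,\\
N_{ik}x_k=x_kN_{ik}-s_{ik}&\text{if }k<i.
\end{cases}
\]
In these coordinates, Opdam's theorem reads as follows.

\begin{theorem}[{\cite[2.6, 2.7, 2.10]{O}}]\label{opdam}
The $E_\lambda$ are a basis of $\mathcal P_\alpha$, and
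$\xi_iE_\lambda=\bar\lambda_iE_\lambda$ with
\[
\bar\lambda_i:=\alpha\lambda_i-\#\{k<i\mid\lambda_k\ge\lambda_i\}
-\#\{k>i\mid\lambda_k>\lambda_i\}.
\]
\end{theorem}

The coefficient of $\alpha$ in $\bar\lambda_i$ is $\lambda_i$, so the
eigenvalues determine $\lambda$. Hence a polynomial $f$ with
$\xi_if=\bar\lambda_if$ for all $i$ is a scalar multiple of $E_\lambda$.

\section{The weight of a tableau}\label{weights}

Fix $\lambda\in\Lambda$. By a \emph{tableau} we mean an arbitrary map
$T\colon\lambda\to\{1,\dots,n\}$. Its values are called \emph{labels}, and
$x^T:=\prod_{s\in\lambda}x_{T(s)}$.

\begin{definition}
A tableau $T$ is \emph{admissible} if
\begin{itemize}
\item[a)] no label occurs twice in a column, and
\item[b)] $T(i,j)\ne T(k,j-1)$ whenever $k<i$ and both boxes lie in $\lambda$.
\end{itemize}
It is \emph{$0$-admissible} if moreover $T(i,1)\ge i$ in every non-empty
row $i$. The \emph{critical} boxes are the $(i,j)\in\lambda$ with $j>1$ and
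$T(i,j)=T(i,j-1)$. The \emph{$0$-critical} boxes are these together with the
$(i,1)\in\lambda$ such that $T(i,1)=i$. We write $d_T(\alpha)$ for the
product of $d_\lambda(s)$ over the critical boxes, and $d^0_T(\alpha)$ for
the product over the $0$-critical ones.
\end{definition}

Let $\hat\lambda$ be $\lambda$ together with a zeroth column
$(1,0),\dots,(n,0)$. We extend every tableau to $\hat\lambda$ by
$T(i,0):=i$, leaving $x^T$ as it is. Now place the boxes on a line, giving
$(i,j)$ the \emph{position}
\[
p(i,j):=nj-i .
\]
Thus the columns are read from left to right, each from the bottom up. For
$t,s\in\hat\lambda$ we write $t<s$ if $p(t)<p(s)$, and we call $p(s)-p(t)$
their \emph{distance}. The distance is $n$ exactly when $t$ is the left
neighbor of $s$. It is less than $n$ exactly when $t$ and $s$ share a
column, or $s=(i,j)$ and $t=(k,j-1)$ with $k<i$. For $t<s$ put
\[
g(t,s):=\begin{cases}
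0&\text{if the distance is less than }n,\\
d_\lambda(s)&\text{if the distance equals }n,\\
1&\text{if the distance exceeds }n,
\end{cases}
\]
and define
\begin{equation}\label{wt}
\wt(T):=\prod_{\substack{t<s\text{ in }\hat\lambda\\ T(t)=T(s)}}g(t,s).
\end{equation}
By the description of the distances, $\wt(T)=d_T^0(\alpha)$ if $T$ is
$0$-admissible, and $\wt(T)=0$ otherwise.

Finally, put $h(t,s):=g(t,s)-1$. We think of this as a flow from $t$ to $s$;
it vanishes at distances greater than $n$. The total flows into and out of
$s\in\hat\lambda$ are
\[
\In(s):=\sum_{t\in\hat\lambda,\ t<s}h(t,s),
\qquad
\Out(s):=\sum_{t\in\hat\lambda,\ t>s}h(s,t).
\]

\section{The tableau formula}\label{formula}

\begin{theorem}[Knop--Sahi]\label{main}
For every $\lambda\in\Lambda$,
\[
F_\lambda=\sum_{T\ 0\text{\rm-admissible}}d^0_T(\alpha)\,x^T
\qquad\text{and}\qquad
J_{\lambda^+}=\sum_{T\ \text{\rm admissible}}d_T(\alpha)\,x^T ,
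\]
where both sums run over tableaux of shape $\lambda$.
\end{theorem}

Call the first sum $G_\lambda$ and the second $S_\lambda$. Thus
$G_\lambda=\sum_T\wt(T)x^T$, summed over \emph{all} tableaux. We state the
two lemmas, deduce the theorem, and prove the lemmas afterwards.

\begin{lemma}\label{exchange}
For $i=1,\dots,n$ we have $\xi_iG_\lambda=\sum_Te_i(T)\wt(T)x^T$, where
\[
e_i(T):=\Out(i,0)+\sum_{s\in\lambda,\ T(s)=i}
\bigl(\alpha+\Out(s)-\In(s)\bigr).
\]
\end{lemma}

\begin{lemma}\label{flow}
We have $\Out(i,0)=\bar\lambda_i$ for all $i$, and $\In(s)=\Out(s)+\alpha$
for all $s\in\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The non-symmetric formula.} The lemmas give
$\xi_iG_\lambda=\bar\lambda_iG_\lambda$ for all $i$, so $G_\lambda$ is a
multiple of $E_\lambda$. To find the factor, let $T$ be $0$-admissible with
$x^T=x^\lambda$. The label $i$ occurs at $(i,0)$, and its occurrences are at
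least $n$ apart. So its $j$-th occurrence in $\lambda$ has position at least
$p(i,j)$. If we add these inequalities over all $(i,j)\in\lambda$, both
sides become $\sum_{s\in\lambda}p(s)$. Hence all of them are equalities,
which means $T(i,j)=i$ throughout. This tableau has weight
$\prod_{s\in\lambda}d_\lambda(s)$, and so $G_\lambda=F_\lambda$.

\medskip\noindent
\emph{The symmetric formula.} Put $\mu=\lambda^+$. Empty rows affect neither
admissibility nor the $d_\lambda(i,j)$ with $j>1$. We may therefore move
them to the top, and assume that they are the rows $1,\dots,z$. An
admissible tableau is then $0$-admissible if and only if $T(i,1)=i$ for all
$i>z$, as one sees by going up the first column. For each admissible tableau
there are exactly $z!$ permutations of the labels which bring it into this
form, and permuting labels preserves $d_T(\alpha)$. Hence
\[
\sum_{w\in W}wG_\lambda=z!\prod_{i>z}d_\lambda(i,1)\cdot S_\lambda ,
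\]
and $S_\lambda$ is a multiple of $P_\mu$ by Lemma~\ref{symmetrize}.

It remains to compute the coefficient of $x^\mu$ in $S_\lambda$. Let
$\mu'_j$ be the number of boxes in column $j$. If $x^T=x^\mu$, the labels in
$\lambda$ add up to $\sum_ii\mu_i=\sum_j(1+2+\dots+\mu'_j)$. Since the labels
in a column are distinct, an admissible $T$ has $x^T=x^\mu$ if and only if
each column $j\ge1$ carries the labels $1,\dots,\mu'_j$.

We build these tableaux from right to left. Given column $j+1$, copy its
labels into column $j$, beginning with the lowest box. By b), the label of
$(i,j+1)$ must go to $(i,j)$ or to a box below it. The box $(i,j)$ is still
free, and choosing it contributes $d_\lambda(i,j+1)$. Each free box below it
contributes $1$, and their number is
$\#\{k>i\mid\lambda_k\ge j\}-\#\{k>i\mid\lambda_k>j\}
=\#\{k>i\mid\lambda_k=j\}$. Whatever the earlier choices were, the total is
\[
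\gamma(i,j):=\alpha(\lambda_i-j)+1+\#\{k<i\mid j\le\lambda_k<\lambda_i\}
+\#\{k>i\mid j\le\lambda_k\le\lambda_i\}.
\]
The remaining labels of column $j$ can be placed in
$(\#\{i\mid\lambda_i=j\})!$ ways. This number is the product of the same
expressions $\gamma(i,j)$ over the rows with $\lambda_i=j$. So the
coefficient of $x^\mu$ is $\prod_{s\in\lambda}\gamma(s)$.

Now sort the rows by decreasing length, keeping rows of equal length in
their order. Row $k$ ends up below row $i$ exactly when $k<i$ and
$\lambda_k<\lambda_i$, or $k>i$ and $\lambda_k\le\lambda_i$. Thus sorting
turns $\gamma$ into $c_\mu$, and $S_\lambda=J_\mu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exchange}]
Given a tableau $T$ and $s\in\hat\lambda$, put $\chi(s)=1$ if $T(s)=i$ and
$\chi(s)=0$ otherwise. Fix $k\ne i$. Let $t_1<\dots<t_r$ be the boxes of
$\lambda$ labeled $i$ or $k$, and let $t_0:=(\min(i,k),0)$, the last box of
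the zeroth column with one of these labels. We call $t_0,\dots,t_r$ the
\emph{$k$-chain} of $T$ and write $\chi_a:=\chi(t_a)$. Since $\chi_0=1$
exactly when $k>i$, we have $A_{ik}=x_kN_{ik}+(\chi_0-1)s_{ik}$.

For $1\le a\le r+1$ let $T_a$ arise from $T$ by interchanging the labels $i$
and $k$ in the boxes $t_a,\dots,t_r$. Then $T_{r+1}=T$ and
$x^{T_1}=s_{ik}x^T$, so
\[
(1-s_{ik})x^T=\sum_{a=1}^r\bigl(x^{T_{a+1}}-x^{T_a}\bigr).
\]
The tableaux $T_{a+1}$ and $T_a$ differ only at $t_a$. Hence multiplication
by $x_k/(x_i-x_k)$ turns the $a$-th summand into $x^{T_a}$ if $\chi_a=1$,
and into $-x^{T_{a+1}}$ if $\chi_a=0$. In both cases this is
$\chi_ax^{T_a}+(\chi_a-1)x^{T_{a+1}}$. Adding $(\chi_0-1)x^{T_1}$ and
collecting terms, we get
\begin{equation}\label{leibniz}
A_{ik}x^T=(\chi_r-1)x^T+\sum_{a=1}^r(\chi_{a-1}+\chi_a-1)\,x^{T_a}.
\end{equation}

The $a$-th term of this sum is zero unless $T(t_{a-1})=T(t_a)$. In that case
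\begin{equation}\label{cut}
\wt(T)=g(t_{a-1},t_a)\wt(T_a).
\end{equation}
Indeed, in passing from $T$ to $T_a$, a pair $t<s$ can enter or leave the
product \eqref{wt} only if both labels lie in $\{i,k\}$ and
$t\le t_{a-1}<t_a\le s$. The pair $(t_{a-1},t_a)$ leaves it. If its distance
is less than $n$, both sides of \eqref{cut} vanish. Otherwise every other
such pair has distance greater than $n$, and its factor is $1$.

Multiply \eqref{leibniz} by $\wt(T)$, insert \eqref{cut}, and sum over all
$T$. The map $(T,a)\mapsto(T_a,a)$, for $1\le a\le r$, is an involution. It
preserves the $k$-chain and $\chi_{a-1}$, and it replaces $\chi_a$ by
$1-\chi_a$. Reindexing by this map gives
\begin{align*}
A_{ik}G_\lambda
&=\sum_T\wt(T)x^T\Bigl(\chi_r-1+
  \sum_{a=1}^rg(t_{a-1},t_a)(\chi_{a-1}-\chi_a)\Bigr)\\
&=\sum_T\wt(T)x^T\Bigl(\chi_0-1+
  \sum_{a=1}^rh(t_{a-1},t_a)(\chi_{a-1}-\chi_a)\Bigr),
\end{align*}
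because $g=h+1$ and $\sum_a(\chi_{a-1}-\chi_a)=\chi_0-\chi_r$.

Now we sum over $k\ne i$. The terms $\chi_0-1$ add up to $-(i-1)$. Suppose
$\wt(T)\ne0$, and consider any pair $t<s$ with $s\in\lambda$ and
$h(t,s)(\chi(t)-\chi(s))\ne0$. Its labels are $i$ and some $k\ne i$, and its
distance is at most $n$. A box between $t$ and $s$ is at distance less than
$n$ from both, so it carries neither label. Hence $t$ and $s$ are consecutive
in the $k$-chain, for this one value of $k$. Including the term
$\alpha x_i\,\partial/\partial x_i$, we find that $\xi_iG_\lambda$ is
obtained by multiplying each $\wt(T)x^T$ by
\[
\alpha\sum_{s\in\lambda}\chi(s)-(i-1)
+\sum_{s\in\lambda}\ \sum_{t\in\hat\lambda,\ t<s}
h(t,s)\bigl(\chi(t)-\chi(s)\bigr).
\]
Here each box $s\in\lambda$ labeled $i$ contributes
$\alpha+\Out(s)-\In(s)$. What is left is
$-(i-1)+\sum_{s\in\lambda}h((i,0),s)$. This equals $\Out(i,0)$, since
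$(i,0)$ is followed by $i-1$ boxes of the zeroth column, each with $h=-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flow}]
Fix a row $i$. For $j\ge1$, the number of boxes of $\hat\lambda$ with
position strictly between $p(i,j-1)$ and $p(i,j)$ is
\[
b_j:=\#\{k<i\mid\lambda_k\ge j-1\}+\#\{k>i\mid\lambda_k\ge j\}.
\]
In this notation the definitions read
$\bar\lambda_i=\alpha\lambda_i-b_{\lambda_i+1}$ and
$l_\lambda(i,j)=b_j-b_{\lambda_i+1}$. So for $1\le j\le\lambda_i$,
\[
\Out(i,j-1)=\In(i,j)=d_\lambda(i,j)-1-b_j=\bar\lambda_i-\alpha(j-1).
\]
The box $(i,\lambda_i)$ has no right neighbor, whence
$\Out(i,\lambda_i)=-b_{\lambda_i+1}=\bar\lambda_i-\alpha\lambda_i$. Thus
$\Out(i,j)=\bar\lambda_i-\alpha j$ for $0\le j\le\lambda_i$, and both
assertions follow.
\end{proof}

As in \cite{KS}, the formulas imply Theorem~\ref{positive} and its
non-symmetric analogue.

\begin{corollary}\label{nonsym}
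Suppose $\lambda_k=0$ for all $k>m$. Then $F_\lambda$ is symmetric in
$x_{m+1},\dots,x_n$, and its coefficient of $x^\nu$ lies in
$u_{(\nu_{m+1},\dots,\nu_n)}\NN[\alpha]$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{nonsym} and Theorem \ref{positive}]
Permutations of the labels $m+1,\dots,n$ preserve $0$-admissibility and the
weight $d^0_T(\alpha)\in\NN[\alpha]$. Those which preserve $\nu$ and fix
each $k$ with $\nu_k=0$ form a group of order
$u_{(\nu_{m+1},\dots,\nu_n)}$, and this group acts freely on the tableaux
with $x^T=x^\nu$. This proves the corollary. For the theorem, apply the same
argument to admissible tableaux, $d_T(\alpha)$, and all $n$ labels.
\end{proof}

\begin{remarks}
1. The proof of Lemma~\ref{exchange} never uses the values of the
$d_\lambda(s)$. If they are treated as unknowns, the equations
$\In(s)=\Out(s)+\alpha$ determine them one after another, starting from the
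right end of each row. In this way the computation produces the hook
lengths, including the asymmetric definition of $l_\lambda$.

2. Neither lemma uses Theorem~\ref{opdam}. The $G_\lambda$ are non-zero,
homogeneous of degree $\sum_i\lambda_i$, and have distinct joint
eigenvalues, so a dimension count shows that they form an eigenbasis of
$\mathcal P_\alpha$. In particular, the $\xi_i$ commute. Opdam's theorem
serves only to identify this basis with the one defined by orthogonality.
\end{remarks}

\begin{thebibliography}{HHL2}

\bibitem[BW]{BW} Borodin, A.; Wheeler, M.: Nonsymmetric Macdonald
polynomials via integrable vertex models. arXiv:1904.06804

\bibitem[C]{C} Cherednik, I.: A unification of Knizhnik--Zamolodchikov and
Dunkl operators via affine Hecke algebras. \emph{Invent. Math.} \textbf{106}
(1991), 411--432

\bibitem[CO]{CO} Cho, Y.; Oh, J.: Haglund--Haiman--Loehr formula via
Carlsson--Mellit algebra. arXiv:2609.03840

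\bibitem[GR]{GR} Guo, W.; Ram, A.: Comparing formulas for type $GL_n$
Macdonald polynomials. arXiv:2104.02942

\bibitem[HHL1]{HHL1} Haglund, J.; Haiman, M.; Loehr, N.: A combinatorial
formula for Macdonald polynomials. \emph{J. Amer. Math. Soc.} \textbf{18}
(2005), 735--761

\bibitem[HHL2]{HHL2} Haglund, J.; Haiman, M.; Loehr, N.: A combinatorial
formula for non-symmetric Macdonald polynomials. \emph{Amer. J. Math.}
\textbf{130} (2008), 359--383

\bibitem[HW]{HW} Haglund, J.; Wilson, A. T.: Macdonald polynomials and
chromatic quasisymmetric functions. arXiv:1701.05622

\bibitem[KS]{KS} Knop, F.; Sahi, S.: A recursion and a combinatorial formula
for Jack polynomials. \emph{Invent. Math.} \textbf{128} (1997), 9--22

\bibitem[M]{M} Macdonald, I. G.: \emph{Symmetric functions and Hall
polynomials} (2nd ed.). Oxford: Clarendon Press 1995

\bibitem[O]{O} Opdam, E.: Harmonic analysis for certain representations of
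graded Hecke algebras. \emph{Acta Math.} \textbf{175} (1995), 75--121

\bibitem[S]{S} Stanley, R.: Some combinatorial properties of Jack symmetric
functions. \emph{Adv. Math.} \textbf{77} (1989), 76--115

\end{thebibliography}

\end{document}
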